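\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\LA}{\mathcal{L}_{\mathrm{A}}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PAI}{\mathrm{PAI}}
\newcommand{\head}[1]{\medskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\lead}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\done}{\hfill$\square$\par}

\begin{document}

\title{Sparse indiscernibles and satisfaction classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of two theorems of Enayat about $\PAI$, the theory that adds to Peano Arithmetic an unbounded inductive class of order indiscernibles. In both theorems $\M$ ranges over all nonstandard models of $\PA$, countable or not.

\lead{Theorem A.}\textit{$\M$ carries an inductive partial satisfaction class exactly when it can be expanded to a model of $\PAI$.}

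\lead{Theorem B.}\textit{For one fixed sentence $\alpha$ in the language of $\PAI$, $\M$ carries an inductive full satisfaction class exactly when it can be expanded to a model of $\PAI+\alpha$.}

\medskip\noindent The proof rests on a lemma about finite sets, which recovers a satisfaction class from any sufficiently sparse unbounded set. Indiscernibles are already sparse enough for the standard formulae, and they can be thinned until they are sparse enough for all formulae.
\end{abstract}

\head{1.~INTRODUCTION}

The theory $\PAI$ was introduced by Enayat \cite{E}, who proved Theorems A and B of the abstract.\footnote{Numbering and comparisons refer to the arXiv version of December 2022, where the results appear as Theorems 4.6 and 4.12(a).} To obtain a satisfaction class from indiscernibles, he translates formulae into bounded formulae, substitutes indiscernibles for the bounds, and applies the satisfaction predicate for $\Delta_0$-formulae. The harder direction of Theorem B then takes a separate construction, of a set whose tails are indiscernible even for nonstandard formulae. That argument uses the formalized statement that $\PA$ proves every instance of Ramsey's theorem, the global reflection principle, a diagonalization through a nested sequence of homogeneous sets, and diagonal indiscernibility for nonstandard formulae.

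We show that this second construction is unnecessary. A satisfaction class can be recovered from a set $I$ as soon as the gaps of $I$ are wide enough, and widening the gaps by deleting elements preserves indiscernibility. So Theorem B follows by thinning the set already obtained for Theorem A. We also dispense with the translation and with $\Delta_0$-satisfaction. Instead we observe that, on a suitable finite set, the restriction of the satisfaction class is the only solution of Tarski's conditions. This observation (Lemma 3.3) serves for both theorems. Apart from routine coding, the only other ingredient is the definable form of Ramsey's theorem, whose proof is included.

Several ideas are borrowed. From \cite{E} come the fact that the gaps between indiscernibles bound witnesses, and the plan of letting $\alpha$ assert that the resulting satisfaction class is full. The passage from a satisfaction class to indiscernibles (Theorem 4.2) is attributed in \cite{E} to Kossak \cite[Proposition 4.5]{Ko}, and our proof of it is essentially the one in \cite{E}. Evaluating quantifiers along a rapidly growing sequence goes back to Paris and Harrington \cite{PH} and to Kripke's notion of fulfilment (see \cite{Q}). Schmerl \cite{Sch} treats Tarski's conditions as conditions on an acyclic digraph, and the uniqueness half of Lemma 3.3 is the classical argument that a finite acyclic digraph has at most one kernel. The thinning imitates the proof that every infinite set of natural numbers has a subset that computes arithmetical truth (see \cite{So}).

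Section 2 fixes the definitions, Section 3 contains the lemma, and Section 4 derives Theorems A and B.

\head{2.~PRELIMINARIES}

Throughout, $\LA$ is the language of arithmetic and $\M$ is a model of $\PA$ with universe $M$.

\head{2.1.~Theories and models}

\lead{2.1.1.~Definition.}$\PA(X)$ is $\PA$ with induction extended to all formulae of $\LA(X)$, and likewise for several new predicates. A set $X\subseteq M$ is \textit{inductive} if $(\M,X)\models\PA(X)$. It is \textit{$\M$-finite} if it is coded by the binary digits of an element of $M$.

\begin{itemize}
\item We use the basic properties of models of $\PA(X)$ freely. Collection and the least number principle hold, functions can be defined by recursion, and bounded definable sets are $\M$-finite. Induction is preserved when a definable set (parameters allowed) is added as a predicate.
\end{itemize}

\head{2.2.~Satisfaction classes}

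Formulae are built from atomic ones by $\lnot$, $\vee$ and $\exists$, and are identified with their G\"odel numbers. As usual, a proper subformula has a smaller number.

\lead{2.2.1.~Definition.}An \textit{instance} is an element $z=\langle\varphi,\overline a\rangle$ of $M$, where $\varphi$ is an $\LA$-formula in the sense of $\M$ and $\overline a$ is a coded tuple of values for its free variables. We write $z$ as $\varphi(\overline a)$, and call the number $|z|:=\varphi$ its \textit{rank}. The \textit{children} of an instance are given below; values of variables that are no longer free are dropped.
\[
\begin{array}{l|l}
\text{instance} & \text{children}\\ \hline
\text{atomic} & \text{none}\\
(\lnot\psi)(\overline a) & \psi(\overline a)\\
(\psi\vee\chi)(\overline a) & \psi(\overline a)\text{ and }\chi(\overline a)\\
(\exists v\,\psi)(\overline a) & \psi(\overline a,b)\text{ for all }b\in M
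\end{array}
\]
The child relation is definable in $\M$ without parameters, and every child of $z$ has rank less than $|z|$.

\lead{2.2.2.~Definition.}A set $X$ of instances is \textit{correct at} an instance $z$ if it obeys Tarski's condition there:

\lead{(a)}for atomic $z$: $z\in X$ iff $z$ is true, as determined by evaluating its terms in $\M$;

\lead{(b)}for a negation $z$: $z\in X$ iff $z$ has no child in $X$;

\lead{(c)}for a disjunction or existential $z$: $z\in X$ iff $z$ has a child in $X$.

\medskip\noindent We call $X$ a \textit{partial satisfaction class} if it is correct at every instance of standard rank, and a \textit{full satisfaction class} if it is correct at every instance.

\begin{itemize}
\item These are the notions of \cite[Definition 2.2.1]{E}. By induction on formulae in the metatheory, $X$ is a partial satisfaction class iff, for all standard $\varphi$ and all $\overline a$, we have $\varphi(\overline a)\in X$ exactly when $\M\models\varphi(\overline a)$.
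\end{itemize}

\head{2.3.~Indiscernibles}

\lead{2.3.1.~Definition.}Let $[I]^r$ be the set of increasing $r$-tuples from $I$. The models of $\PAI$ are the structures $(\M,I)$ in which $I$ is inductive, unbounded and \textit{indiscernible}. The last condition means that each standard $\LA$-formula $\varphi(x_1,\dots,x_r)$, without parameters, has constant truth value on $[I]^r$.

\medskip The next result is classical (see \cite[Chapter II, Section 1]{HP}). We recall the usual proof.

\lead{2.3.2.~Theorem.}(Ramsey's theorem in $\PA$) \textit{Let $r\in\omega$, let $A\subseteq M$ be unbounded, and let $F:[A]^r\to\{0,1\}$. If $A$ and $F$ are definable in $\M$ without parameters, then so is some unbounded $H\subseteq A$ such that $F$ is constant on $[H]^r$.}

\lead{Proof.}The case $r=0$ is trivial. For exponent $r+1$, start with $A_0=A$. Given an unbounded $A_k$, put $x_k=\min A_k$, and classify the other elements $y$ of $A_k$ by the coded function
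\[
\overline u\mapsto F(\overline u,y),\qquad \overline u\in[\{x_0,\dots,x_k\}]^r .
\]
There are $\M$-finitely many classes, so by collection one of them is unbounded. Let $A_{k+1}$ be the unbounded class whose function has the least code. It is determined by that function and $x_0,\dots,x_k$, so this is a definable recursion on $k\in M$.

The set $B=\{x_k:k\geq1\}$ is unbounded. For $\overline u\in[B]^r$, the value $F(\overline u,y)$ is the same for all $y\in B$ above $\overline u$. Call this value $G(\overline u)$, and apply the case of exponent $r$ to $B$ and $G$.\done

\head{3.~THE BASICS OF SPARSE SETS}

Indiscernibility plays no part in this section.

\lead{3.1.~Definition.}Given a set $X$ of instances, write $i\ll_X j$ if every instance $w\leq i$ that has a child in $X$ has a child $u\in X$ with $u\leq j$. A set $I$ is \textit{$X$-sparse} if $i\ll_X j$ for all $i<j$ in $I$.

\medskip\noindent The relation $i\ll_X j$ persists when $j$ is increased. If $X$ is inductive, collection gives:
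\begin{equation}
\text{for each } i,\quad i\ll_X j \text{ holds for all sufficiently large } j. \tag{$*$}
\end{equation}

\lead{3.2.~Definition.}Let $I$ be inductive and unbounded, with increasing enumeration $\langle i_k:k\in M\rangle$. For an instance $z$, let $D_z$ be the set of instances $w$ such that
\[
|w|\leq|z|\qquad\text{and}\qquad w\leq i_{z+|z|-|w|}.
\]
Thus each drop in rank moves the bound to the next element of $I$. The set $D_z$ is bounded, and it contains $z$ because $z\leq i_z$. Let $\sigma(z)$ be the $\LA(I)$-formula that says:
\begin{center}
``$z$ is an instance, and $z$ belongs to some $\M$-finite $s\subseteq D_z$\\
that is correct at every member of $D_z$''.
\end{center}
This formula has no parameters and does not depend on the model.

\lead{3.3.~Lemma.}\textit{Suppose $(\M,I,X)\models\PA(I,X)$, where $X$ is a set of instances and $I$ is unbounded and $X$-sparse. Let $z$ be an instance such that $X$ is correct at all instances of rank at most $|z|$. Then $(\M,I)\models\sigma(z)$ iff $z\in X$.}

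\lead{Proof.}The set $s=X\cap D_z$ is bounded and definable in $(\M,I,X)$, hence $\M$-finite. Since $z\in D_z$, it suffices to show that $s$ is the unique $\M$-finite subset of $D_z$ that is correct throughout $D_z$.

\textit{Correctness.} Let $w\in D_z$ and put $k=z+|z|-|w|$, so that $w\leq i_k$. If $w$ has a child in $X$, then by sparseness it has a child $u\in X$ with $u\leq i_{k+1}$. As $|u|<|w|$, we have $k+1\leq z+|z|-|u|$, and therefore $u\in D_z$. So $w$ has a child in $s$ iff it has a child in $X$. Also $w\in s$ iff $w\in X$. Since $X$ is correct at $w$, so is $s$.

\textit{Uniqueness.} Suppose $t\neq s$ is another such set, and take $w\in s\mathbin{\triangle}t$ of least rank. Then $s$ and $t$ contain the same children of $w$. Both are correct at $w$, because $w\in D_z$. Hence $w\in s$ iff $w\in t$, a contradiction.\done

\head{4.~MAIN RESULTS}

Theorem A is the conjunction of Theorems 4.1 and 4.2, and Theorem B is Theorem 4.4.

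\lead{4.1.~Theorem.}\textit{In every model $(\M,I)$ of $\PAI$, the formula $\sigma$ defines an inductive partial satisfaction class.}

\lead{Proof.}Fix $n\in\omega$, and let $X$ consist of the instances $\varphi(\overline a)$ with $\varphi\leq n$ and $\M\models\varphi(\overline a)$. This set is correct at all instances of rank at most $n$. Only finitely many formulae are involved, so $X$, and with it $\ll_X$, is definable in $\M$ without parameters. By $(*)$ and unboundedness, $i\ll_X j$ holds for some pair $i<j$ from $I$. By indiscernibility it holds for every such pair, so $I$ is $X$-sparse.

By Lemma 3.3, $\sigma$ agrees with truth in $\M$ on the instances of rank at most $n$. Since $n$ was arbitrary, $\sigma$ defines a partial satisfaction class. This class is inductive because it is definable in $(\M,I)$.\done

\lead{4.2.~Theorem.}(Kossak) \textit{If $S$ is an inductive partial satisfaction class on a nonstandard model $\M$, then $(\M,H)\models\PAI$ for some $H$ definable in $(\M,S)$.}

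\lead{Proof.}For a formula $\theta$ of $\M$ with one free variable, put $H_\theta=\{m:\theta(m)\in S\}$. Let $R(n)$ be the $\LA(S)$-formula saying that, for some $\theta$, the set $H_\theta$ is unbounded and
\[
\varphi(\overline a)\in S\ \leftrightarrow\ \varphi(\overline b)\in S
\]
for every formula $\varphi\leq n$ and all increasing tuples $\overline a,\overline b$ from $H_\theta$ of the appropriate length.

If $n$ is standard, finitely many applications of Theorem 2.3.2 give a standard $\theta$ defining an unbounded set that is homogeneous for every formula $\varphi\leq n$. As $S$ agrees with truth on standard formulae, $R(n)$ holds. By overspill, $R(n)$ holds for some nonstandard $n$; let $\theta$ witness this. Then $H=H_\theta$ is unbounded. It is indiscernible because every standard formula lies below $n$, and inductive because it is definable in $(\M,S)$.\done

\lead{4.3.~Definition.}Let $\alpha$ be the $\LA(I)$-sentence ``$\{z:\sigma(z)\}$ is correct at every instance''.

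\lead{4.4.~Theorem.}\textit{A nonstandard model $\M$ of $\PA$ can be expanded to a model of $\PAI+\alpha$ iff it carries an inductive full satisfaction class.}

\lead{Proof.}In a model of $\PAI+\alpha$, the set defined by $\sigma$ is a full satisfaction class, and it is inductive because it is definable.

Conversely, let $S$ be an inductive full satisfaction class, and take $H$ from Theorem 4.2. Using $(*)$, define by recursion in $(\M,S)$
\[
i_0=\min H,\qquad i_{k+1}=\min\{j\in H: j>i_k\text{ and }i_k\ll_S j\}.
\]
The set $I=\{i_k:k\in M\}$ is unbounded and $S$-sparse. It is indiscernible since $I\subseteq H$, and $(\M,I,S)\models\PA(I,S)$ since $I$ is definable in $(\M,S)$. By Lemma 3.3, $\sigma$ defines $S$ in $(\M,I)$. Hence $(\M,I)\models\PAI+\alpha$.\done

\lead{4.5.~Remark.}The construction has the uniformity asserted in \cite[Theorem 4.11]{E}. Given a nonstandard $c$, take in Theorem 4.2 the largest $n\leq c$ satisfying $R$, and the least witness $\theta$ for it. Then a single formula, the same for all models, defines $I$ from $S$ and $c$.

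\lead{4.6.~Remark.}Thinning also proves Theorem B for the particular sentence chosen in \cite{E}. Let $\varphi^{[m]}$ result from $\varphi$ by bounding each quantifier at nesting depth $d\geq1$ by $i_{m+d}$. That sentence asserts that one gets a full satisfaction class by giving $\varphi(\overline a)$ the $\Delta_0$ truth value of $\varphi^{[m]}(\overline a)$, where $m$ is least such that $\varphi$ and the entries of $\overline a$ are below $i_m$.

In the proof of Theorem 4.4, use collection to choose $i_{k+1}\in H$ so large that every existential instance in $S$ with formula and entries below $i_k$ has an $S$-witness below $i_{k+1}$. Induction on $\varphi$ in $(\M,S)$ now shows that $\varphi(\overline a)\in S$ iff $\varphi^{[m]}(\overline a)$ is true, whenever $\varphi$ and the entries of $\overline a$ are below $i_m$. The atomic and Boolean steps are immediate. For the existential step, $(\exists v\,\psi)^{[m]}$ is $\exists v<i_{m+1}\,\psi^{[m+1]}$, so the claim follows from the choice of $i_{m+1}$ and the induction hypothesis for $\psi$ at $m+1$. The class in question is therefore $S$.

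\end{document}
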